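# Minimum Initial Credit in Linear Time on Constant Treewidth Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum initial credit problem: given a graph with integer weights, find for every node the least initial energy with which one can follow an infinite path without the energy becoming negative. For graphs with $n$ nodes and constant treewidth, the best known bound is $O(n\log n)$, due to Chatterjee, Ibsen-Jensen and Pavlogiannis. We obtain two results. First, we give a Las Vegas algorithm that computes all values exactly in $O(n)$ expected time on the word RAM, for arbitrary weights that fit in a word. This is optimal. Second, we give a deterministic algorithm that takes $O(n\log\log n)$ time and handles the weights only by additions, subtractions and comparisons. Both algorithms use linear space.

## 1 Introduction

**Energy properties.** A system that produces and consumes a resource can be modeled by a graph whose edge weights are the changes in the resource. The *minimum initial credit* of a state is the smallest supply that lets the system run forever from that state [5]. Together with the mean-payoff and the ratio value, it is one of the basic quantities of quantitative verification.

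**Constant treewidth.** Control-flow graphs of structured programs have constant treewidth [21]. On such graphs, single-source shortest paths and negative-cycle detection take linear time [10]. Initial credits are harder to compute, because every prefix of a path is constrained. As a result, the effect of a subgraph on the rest of the graph is a function with many linear pieces, even when the subgraph has only two boundary nodes.

| | Chatterjee et al. [9] | **Theorem 2** | **Theorem 3** |
|---|---|---|---|
| Time | $O(n\log n)$ | $\mathbf{O(n\log\log n)}$ | $\mathbf{O(n)}$ expected |
| Space | $O(n)$ | $O(n)$ | $O(n)$ |
| Type | deterministic | deterministic | Las Vegas |
| Operations on weights | $+,-,\le$ | $+,-,\le$ | word RAM |

*Table 1. The minimum initial credit problem on constant-treewidth graphs with $n$ nodes.*

**Previous results and our contributions.** Let $m$ be the number of edges and $W$ the largest absolute weight.

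*Previous results.* On general graphs the problem is solvable in polynomial time [5], in $\tilde O(mn)$ time [6], and in $\tilde O(n^\omega W^\omega)$ time [14], where $\omega$ is the matrix multiplication exponent. For constant treewidth, Chatterjee, Ibsen-Jensen and Pavlogiannis [9] gave an $O(n\log n)$ algorithm, and we know of no later improvement. It discovers the nodes of credit zero one at a time and spends logarithmic time on each of their incoming edges. The same paper treats the mean-payoff and ratio problems. These require a search for a single parameter, for which see also [8, 13], and we do not consider them here.

*Our contributions.* Our results are as follows (see Table 1).

1. *Optimal time.* We compute the credits of all nodes in $O(n)$ expected time. The output is always correct, and no assumption is made on the signs of cycles.
2. *A deterministic improvement.* We compute the same values in $O(n\log\log n)$ time without randomness or word-level parallelism.

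The linear bound uses both randomness and word operations, and we leave open whether either can be avoided. The results are asymptotic, and we have not implemented the algorithms.

**Technical contributions.** There are two main steps.

1. *Many searches at once.* We cut the graph into small pieces and run a prune-and-search procedure, in the sense of Megiddo [17], inside each of them. Each piece asks how its own unknown boundary value compares with a pivot, and these unknowns depend on each other cyclically. We show that one of the pending questions can always be answered, in logarithmic time, from a single evaluation of each piece (Lemma 5). The first case of that lemma extends the highest-energy-node argument of [9], and the second case is its missing counterpart. This reduces the problem to instances of polylogarithmic size.
2. *Tiny instances.* After three such reductions the instances are tiny, but their weights still fill whole words. We compare all subset sums of their weights in linear time, look up a solution in a table, and verify it. This step combines known tools: signatures of digits [1], almost-linear hashing [2, 11], the search for the first significant prefix of a sum [18], and packed multiplication [15].

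## 2 Definitions

**Weighted graphs.** The input is a directed graph $G=(V,E,\mathsf{wt})$ with $n$ nodes and integer weights of absolute value at most $W$, where $W\ge1$. Paths may repeat nodes. A *cycle* is a closed path with at least one edge. Logarithms are binary.

**The minimum initial credit problem.** For a node $u$, let $\mathsf E(u)$ be the least integer $x\geq0$ for which some infinite path from $u$ satisfies $x+\mathsf{wt}(P)\ge0$ on all its finite prefixes $P$. If there is no such $x$, then $\mathsf E(u)=\infty$. The task is to compute $\mathsf E(u)$ for all $u$.

**Model of computation.** We use the word RAM with word length $w\ge\log(nW)$, with addition, subtraction, multiplication, comparisons, shifts and Boolean operations. As usual for fusion trees, constants that depend only on $w$ are available. A randomized algorithm may draw a uniform word. Operations on $O(w)$-bit integers take constant time. Hidden constants depend only on the treewidth.

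**Tree decompositions.** A *tree-decomposition* is a rooted tree whose vertices, called *bags*, are sets of nodes. The ends of each edge lie in a common bag, and the bags containing any given node form a nonempty subtree. Its width is the largest bag size minus one, and the *treewidth* is the least possible width. We use the following known results.

**Theorem 1.**

1. [3, 4] *An $n$-node graph of constant treewidth has a binary tree-decomposition of constant width, with $O(n)$ bags and height $O(\log n)$, computable in $O(n)$ time.*
2. [9] *On such a graph, all minimum initial credits can be computed deterministically in $O(n\log n)$ time and $O(n)$ space, by additions, subtractions and comparisons of weights.*
3. [19] *A set of $h$ word-size integers can be maintained in linear space under insertion, deletion and selection by rank, in $O(1+\log h/\log w)$ time per operation.*

**Layouts.** A *$k$-layout* of a multigraph is a binary tree-decomposition in which bags have at most $2k$ nodes and adjacent bags share at most $k$ nodes. In addition, each edge is assigned to one bag containing its ends, and no bag receives more than $4k^2$ edges. The *size* of a layout is its number of bags. By Theorem 1, $G$ has a $k$-layout of size $O(n)$ for a constant $k$.

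**Lemma 1.** *Let $T$ be a binary tree with $\nu$ bags, and let $S$ be a set of bags. In $O(\nu)$ time we can partition $T$ into $O(|S|+1)$ subtrees, such that the root and the bags of $S$ are singleton parts, and every other part is a singleton or has at most one child part. For any $r\ge1$ we can choose $S$ so that $|S|\le\nu/r$ and every part has at most $r$ bags.*

*Proof.* Add the root to $S$ and close the set under lowest common ancestors, which at most doubles its size. The parts are these bags and the components left after removing them. Each component hangs below a chosen bag, which bounds their number. A component with two child parts would contain their lowest common ancestor, which is impossible.

For the last statement, proceed bottom-up. Whenever the remaining subtree of a bag has at least $r$ bags, put that bag in $S$ and detach the subtree. ∎

## 3 Energy Systems

In this section we express the credits as a least fixed point, as is customary for energy games [7]. We use a form in which the constraints can be removed individually.

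**Systems.** An *energy system* is a directed multigraph with integer edge *costs* $c(e)$ and integer *terminal values* $t(u)$ on the nodes. Each edge is *guarded* or *free*. We put

$$
\phi_e(x)=\begin{cases}\max(0,\,c(e)+x)&\text{if $e$ is guarded,}\\ c(e)+x&\text{if $e$ is free,}\end{cases}
\qquad
\Phi(x)(u)=\min\Big(t(u),\ \min_{e=(u,v)}\phi_e(x(v))\Big).
$$

An integer vector $x$ on the nodes is *feasible* if $x\ge\Phi(x)$. The system is *proper* if every cycle of free edges has positive cost.

A guarded edge $e=(u,v)$ is *binding* at $x$ if $c(e)+x(v)\le0$, and *slack* otherwise. An edge of either kind is *tight* at $x$ if it is not binding and $x(u)=c(e)+x(v)$.

**Lemma 2.** *A proper system has a least feasible vector $\mathsf{val}$. A vector $x$ equals $\mathsf{val}$ if and only if $x=\Phi(x)$ and the edges tight at $x$ form no cycle. Every cycle with no edge binding at $\mathsf{val}$ has positive cost.*

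*Proof.* The vector $t$ is feasible. Since $\Phi$ is monotone, feasible vectors are closed under minimum. Given a feasible $x$, fix at each node a term attaining the minimum in $\Phi(x)$. The free edges among these terms form no cycle, as such a cycle would have cost at most zero. Hence $x(u)$ is at least the cost of a simple path plus either zero or a terminal value. So feasible vectors are bounded below, and $\mathsf{val}$ exists. The vector $\Phi(\mathsf{val})$ is also feasible, so $\Phi(\mathsf{val})=\mathsf{val}$.

If there were a tight cycle at $\mathsf{val}$, subtracting one on its nodes would preserve feasibility. So there is none. Every non-binding edge satisfies $\mathsf{val}(u)\le c(e)+\mathsf{val}(v)$, and summing around a cycle proves the last statement.

Finally, suppose that $x=\Phi(x)$ and $x\ne\mathsf{val}$. Let $U$ be the set where $x-\mathsf{val}$ attains its maximum $\delta>0$. For $u\in U$ we have $\mathsf{val}(u)<x(u)\le t(u)$, so $\mathsf{val}(u)=\phi_e(\mathsf{val}(v))$ for some edge $e=(u,v)$. Since $\phi_e(x(v))\ge x(u)>\phi_e(\mathsf{val}(v))$, this edge is not binding at $x$. Therefore

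$$
x(u)\le c(e)+x(v)\le c(e)+\mathsf{val}(v)+\delta\le\mathsf{val}(u)+\delta=x(u).
$$

Thus $e$ is tight at $x$ and $v\in U$. It follows that $U$ contains a tight cycle. ∎

We call $\mathsf{val}$ the *value* of the system. Unless another vector is named, "binding" and "slack" refer to $\mathsf{val}$. To *cut* a guarded edge $(u,v)$ is to delete it and replace $t(u)$ by $\min(t(u),0)$. To *release* it is to make it free.

**Lemma 3.** *Cutting binding edges and releasing slack edges preserves properness and the value.*

*Proof.* Properness follows from the last statement of Lemma 2. Neither operation changes $\Phi(\mathsf{val})$ or the set of tight edges, so Lemma 2 also gives the value. ∎

**Runs.** A *run* is a finite or infinite path $u_0,e_1,u_1,\dots$ together with integer *credits* $x_0,x_1,\dots$ that are bounded below and satisfy $x_{i-1}\ge\phi_{e_i}(x_i)$. If the path ends at $u_\ell$, we also require $x_\ell\ge t(u_\ell)$.

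**Claim 1.** In a proper system, $\mathsf{val}(u)$ is the least initial credit of a run from $u$.

*Proof.* Following minimizing terms of $\Phi(\mathsf{val})$ gives a run whose credits are the values. Conversely, for any run the vector $x(v)=\min(\{t(v)\}\cup\{x_i:u_i=v\})$ is feasible. ∎

Fix $M=2nW$. A system is *standard* if all edges are guarded, there are no parallel edges, $|c|\le W$ and $0\le t\le M$. Its values lie in $[0,M]$.

**Claim 2.** Consider the standard system on $G$ with $c=-\mathsf{wt}$ and $t\equiv M$. If $\mathsf{val}(u)<nW$ then $\mathsf E(u)=\mathsf{val}(u)$, and otherwise $\mathsf E(u)=\infty$.

*Proof.* Claim 1 gives $\mathsf{val}\le\mathsf E$. If $\mathsf E(u)$ is finite, then $u$ reaches a simple cycle of non-negative weight. From a suitable node of this cycle all partial sums are non-negative, so $\mathsf E(u)\le(n-1)W$.

Now let $\mathsf{val}(u)<nW$. Fix a minimizing term at each node and follow these terms from $u$. If the path stopped, it would be simple, giving $\mathsf{val}(u)\ge M-(n-1)W>nW$. So it is infinite. Each prefix $P$, ending at $v$ say, satisfies $\mathsf{val}(u)+\mathsf{wt}(P)\ge\mathsf{val}(v)\ge0$. Hence $\mathsf E(u)\le\mathsf{val}(u)$. ∎

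*Remark 1.* Theorem 1(2) applies to standard systems of constant treewidth. Take the weights $-c$, add a node with a loop of weight zero, and join each $u$ to it by an edge of weight $-t(u)$.

## 4 Networks of Gadgets

In this section we consider systems assembled from pieces with one entry and one exit. We first show how to obtain information about the value at some exit. We then describe the operations that use this information to shrink a piece.

**Gadgets.** A *gadget* $H$ is a system in which all cycles have positive cost. It has an *entry* without incoming edges and an *exit* without outgoing edges. It comes with a *potential* $\pi$, which satisfies $\pi(u)\le c(e)+\pi(v)$ for every edge $e=(u,v)$. The terminal value of the exit is an integer parameter $p$. We write $\mathsf{val}^p_H$ for the resulting value, and $F_H(p)$ for its coordinate at the entry.

**Claim 3.** If $p\le p'$, then $\mathsf{val}^p_H\le\mathsf{val}^{p'}_H\le\mathsf{val}^p_H+(p'-p)$.

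*Proof.* The second vector is feasible for $p$, and the third is feasible for $p'$. ∎

In particular, a single evaluation $q=F_H(p)$ bounds the whole function:

$$
q+\min(0,x-p)\ \le\ F_H(x)\ \le\ q+\max(0,x-p).\tag{1}
$$

**Networks.** A *network* is a proper system built from a set of nodes called *portals*, each with a terminal value, and a collection of disjoint gadgets. Each gadget $H$ is attached to two portals $a_H$ and $b_H$, which may coincide. A free edge of cost zero leads from $a_H$ to the entry, and the exit is identified with $b_H$. The *skeleton* is the graph on the portals with the edges $(a_H,b_H)$.

**Claim 4.** On the portals of a network, $\mathsf{val}$ is the least integer vector $y$ that satisfies

$$
y(a)\ge\min\Big(t(a),\ \min_{H:\,a_H=a}F_H(y(b_H))\Big)\quad\text{for every portal }a.\tag{2}
$$

Inside a gadget $H$, it equals $\mathsf{val}_H^{\,p}$ for $p=\mathsf{val}(b_H)$.

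*Proof.* Given $y$, its least extension that is feasible at all non-portals is $\mathsf{val}_H^{\,y(b_H)}$ in each $H$. This extension is feasible at the portals exactly when (2) holds. If any extension of $y$ is feasible, then by monotonicity so is this one. ∎

### 4.1 Resolving a pivot

**Path records.** Consider a graph with edge costs in which some nodes are called *probes*. A *peak* of a path $u_0,\dots,u_\ell$ is a probe $u_i$, with $i\ge1$, that maximizes the cost of the prefix $u_0,\dots,u_i$. The *record* of the path consists of its cost, its length, its first and last probe among $u_1,\dots,u_\ell$, and a peak together with its prefix cost. The record of a concatenation can be computed from the two records in constant time.

A path between two nodes is *best* if it has minimum cost and, subject to that, maximum length. When all cycles are positive, best paths are simple. The following structure is the usual table of local distances [9, 10], with records in place of numbers.

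**Lemma 4.** *Let $D$ be a directed graph with $h\ge2$ nodes, constant treewidth, no parallel edges, and $O(1)$ special nodes. An edge of cost $\infty$ counts as absent. After $O(h)$ preprocessing, we can change an edge cost in $O(\log h)$ time while maintaining:*

1. *the record of a cycle of non-positive cost, if there is one;*
2. *otherwise, the records of best paths between all pairs of special nodes.*

*Proof.* Take the decomposition of Theorem 1(1), add the special nodes to every bag, and assign each edge to a bag containing its ends. Let $D_B$ consist of the edges assigned to the subtree of $B$. At $B$ we store the record of a non-positive cycle of $D_B$ if there is one, and otherwise the records of best paths in $D_B$ between the nodes of $B$.

If a child stores a cycle, then $B$ copies it. Otherwise, form a multigraph on $B$ from the edges assigned to $B$ and the children's records between distinct nodes of $B$. A non-positive simple cycle of $D_B$, or a simple path between nodes of $B$, splits at nodes of $B$ into edges of $B$ and paths belonging to one child. Replacing the latter by best paths does not make it worse. So it suffices to enumerate the simple cycles and paths of this constant-size multigraph. A change of cost affects only one bag and its ancestors. ∎

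**The probe graph.** A gadget is *closed* if it consists of its entry, its exit and at most one edge, which is free. All other gadgets are *open*. Suppose that each open gadget $H$ of a network has an integer *pivot* $p_H$, and let $q_H=F_H(p_H)$. The *probe graph* $D$ contains the portals, two special nodes $z$ and $z'$, and the following.

- For each portal $a$: an edge $(a,z)$ of cost $t(a)$.
- For each closed gadget: its entry $u$, the edges of the network incident with $u$, and an edge $(u,z)$ of cost $t(u)$.
- For each open gadget $H$: a probe $v_H$, an edge $(a_H,v_H)$ of cost $q_H$, an edge $(v_H,b_H)$ of cost $-p_H$, and edges $(z,v_H)$ and $(v_H,z')$ of cost zero.

The next lemma shows that, however the pivots are chosen, $D$ decides one of the comparisons between $\mathsf{val}(b_H)$ and $p_H$.

**Lemma 5.** *Suppose that some gadget is open.*

1. *Every non-positive cycle of $D$ contains a probe. If $v_H$ is a peak of such a cycle, then $\mathsf{val}(b_H)\le p_H$.*
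2. *If all cycles of $D$ are positive, and $v_H$ is the last probe of a best path from $z$ to $z'$, then $\mathsf{val}(b_H)>p_H$.*

*Proof.* (1) A cycle without probes also avoids $z$ and $z'$. It is then a free cycle of the network, and so has positive cost.

Start at the peak $v_H$ and follow the cycle forever, stopping only if $z$ is reached. At each step, let the credit be minus the cost paid so far. The credits are bounded below, since the cycle is non-positive. By the choice of the peak, they are non-negative at every probe. They are also non-negative at $z$, because the next edge of the cycle has cost zero and enters a probe.

Suppose the path goes from a portal with credit $x$, through a gadget $K$, to a portal with credit $x'$.

- If $K$ is open, let $\gamma\ge0$ be the credit at its probe. Then $x=q_K+\gamma$ and $x'=p_K+\gamma$, so $x\ge F_K(x')$ by (1).
- If $K$ is closed with edge $e$, then $x=c(e)+x'\ge F_K(x')$.

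If the path ends at $z$, then the credit at its last portal $a$ is at least $t(a)$, or at least the terminal value of the entry of a closed gadget $K$ with $a_K=a$. The latter bounds $F_K$ from above.

Let $y(a)$ be the minimum of $t(a)$ and the credits at all visits to $a$. By the above and the monotonicity of each $F_K$, the vector $y$ satisfies (2). The first portal visited is $b_H$, with credit $p_H$. Hence $\mathsf{val}(b_H)\le y(b_H)\le p_H$.

(2) Every nonempty path from $v_H$ to a probe has positive cost, since otherwise it would give a better path from $z$ to $z'$. Every path from $v_H$ to $z$ also has positive cost, since the edge $(z,v_H)$ closes it into a cycle.

Let $y=\mathsf{val}$ on the portals and on the entries of closed gadgets. Put $y(z)=0$ and $y(v_K)=\mathsf{val}(b_K)-p_K$. Let $\hat y=\min(0,y)$ on the probes and $\hat y=y$ elsewhere. Every node $u\notin\{z,z'\}$ has an edge $(u,v)$ in $D$, with $v\ne z'$, such that

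$$
y(u)\ge c(u,v)+\hat y(v).
$$

For a probe $v_K$ this is the edge to $b_K$. For an entry it follows from feasibility. For a portal it follows from (2) and the lower bound in (1).

Follow such edges from $v_H$ until they enter $z$ or a probe with $y>0$. This must happen, because otherwise we would find a cycle on which $y(u)\ge c(u,v)+y(v)$ throughout, and its cost would be non-positive. We have $\hat y=y$ at the intermediate nodes and $\hat y=0$ at the last node. Summing the inequalities shows that $y(v_H)$ is at least the cost of the path, which is positive. ∎

### 4.2 Operations on a single gadget

In this subsection $H$ is a gadget with $g$ guarded edges and a $k$-layout of size $\nu$, in which every bag contains the entry and the exit. Cutting and releasing edges preserves the layout, the potential and the positivity of cycles.

**Lemma 6 (compression).** *In $O(\nu)$ time we can replace $H$ by a gadget on a subset of its nodes, with the same guarded edges and with a layout of the same kind, for the same $k$, of size $O(g+1)$. For every parameter, the remaining nodes keep their values. If $g=0$, the new gadget is closed. In a network, the replacement preserves properness and the values of the portals.*

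*Proof.* Let $v$ be a node other than the entry and the exit, all of whose incident edges are free. We can *eliminate* $v$ as follows. Discard its loops, which are positive and hence never witness feasibility. For each edge $e=(u,v)$, replace $t(u)$ by $\min(t(u),c(e)+t(v))$. For each pair of edges $e=(u,v)$ and $e'=(v,u')$, add a free edge $(u,u')$ of cost $c(e)+c(e')$. Then delete $v$.

The new feasible vectors are exactly the restrictions of the old ones. Each new edge stands for a free path of the same cost. So the potential, the positivity of cycles and the properness of a surrounding network are preserved. The portal values are preserved by Claim 4.

Apply Lemma 1 to the set of bags holding guarded edges. A part with several bags contains only free edges and has one or two neighbors. The set $X$ of nodes it shares with them has at most $2k$ elements and includes the entry and the exit. Eliminate the other nodes of the part bottom-up, each at its topmost bag $B$, keeping only the cheapest of parallel edges in the part. At that moment all neighbors of the node lie in $B\cup X$, so each elimination takes constant time. Replace the part by the single bag $X$, which holds at most $4k^2$ edges. Its intersections with the adjacent bags are unchanged.

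If $g=0$, treat the whole tree as one part, with $X$ consisting of the entry and the exit. ∎

**Thresholds.** The *threshold* $\theta(e)$ of a guarded edge is the largest $p\in\{0,\dots,M\}$ for which $e$ is binding at $\mathsf{val}_H^p$, or $-1$ if there is none. By Claim 3, for $0\le p\le M$ the edge is binding exactly when $p\le\theta(e)$.

A *journey* follows a finite path, starting with some credit and subtracting the cost of each edge taken. It may take a guarded edge only if its current credit is non-negative. It is *successful* if its final credit is at least the terminal value of its last node. Then

$$
\mathsf{val}^p_H(v)\le\gamma\iff\text{some journey from $v$ with initial credit $\gamma$ is successful.}\tag{3}
$$

Indeed, a successful journey is a run. Conversely, the minimizing edges of $\Phi(\mathsf{val}^p_H)$ form no cycle, as all cycles are positive. So they lead to a node whose value is its terminal value, and along them the credit stays at or above the value.

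The next lemma is the energy version of Dijkstra's algorithm with potentials; see [6, 12, 16].

**Lemma 7.** *We can compute $\mathsf{val}_H^p$ for a given $p$, or $\theta(e)$ for a given $e$, in $O(\nu)$ time plus $O(\nu)$ operations on a priority queue with $O(\nu)$ keys.*

*Proof.* For the value, start with $x=t$. Repeatedly settle the unsettled node $v$ with the least key $x(v)-\pi(v)$, and set $x(u)\leftarrow\min(x(u),\phi_e(x(v)))$ for each edge $e=(u,v)$. Since $\phi_e(x(v))-\pi(u)\ge x(v)-\pi(v)$, settled labels never change. The result satisfies $x=\Phi(x)$. A tight cycle would have cost zero, so $x$ is the value by Lemma 2.

For the threshold of $e=(u,v)$, compute the largest credit $y(u')$ with which a journey from $v$, starting with credit $-c(e)$, can reach each node $u'$. More credit never disables an edge, and credit minus potential never increases along an edge. So we may settle the nodes in decreasing order of $y-\pi$. By (3), $\theta(e)=M$ if some node $u'$ other than the exit has $y(u')\ge t(u')$. Otherwise $\theta(e)$ is $y(\text{exit})$ truncated to $[-1,M]$, where an unreached node has $y=-\infty$. ∎

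**Lemma 8.** *All thresholds of $H$ can be computed deterministically in $O(\nu\log(\nu+1))$ time.*

*Proof.* Work on a copy of $H$. Subdivide each edge $e=(u,v)$ by a node $v_e$, with cost zero on $(u,v_e)$ and cost $c(e)$ on $(v_e,v)$. The node $v_e$ is a probe if $e$ is guarded. Add a source with an edge of cost zero to every probe. Add a sink with an edge of cost $t(u)$ from every original node $u$ other than the exit. Using Lemma 4, maintain best paths from the source to the sink and to the exit. Let $\alpha$ and $\beta$ be their costs, and put $\mu(p)=\min(\alpha,\beta+p)$.

If some edge is binding for the parameter $p$, then $\mu(p)\le0$ by (3). Conversely, suppose that $\mu(p)\le0$, and let $v_e$ be the first probe on a path attaining it. The subpath from $v_e$ to any later probe has non-positive cost, since otherwise it would be cheaper to start at that probe. Hence the rest of the path after $e$ is a successful journey with initial credit $-c(e)$, and $e$ is binding.

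Start with $p=M$ and repeat the following. Replace $p$ by the largest $p'\in\{0,\dots,p\}$ with $\mu(p')\le0$, assign this threshold to the edge $e$ found above, and cut $e$. If there is no such $p'$, assign $-1$ to all remaining guarded edges and stop.

By Lemma 3, the copy always has the original values for all parameters up to the current $p$. By the preceding paragraph and induction, all remaining thresholds are at most the current $p$, and every assigned threshold is correct. Each cut changes $O(1)$ costs. ∎

## 5 Reduction to Small Systems

In this section we reduce a standard system $\mathcal S$ with a $k$-layout of size $\nu\ge2$ to standard systems with $k$-layouts of size at most $r=\lceil\log^2\nu\rceil$.

**Clusters.** By Lemma 1, split the layout into $O(\nu/r+1)$ parts of at most $r$ bags, called *clusters*. The nodes and edges of a cluster are those of its bags. A node that belongs to several clusters is a *portal*. Each cluster has at most three neighbors, and hence at most $3k$ portals. All edges incident with a non-portal belong to its unique cluster. Let $\mathcal S_C$ be the standard system formed by the cluster $C$ without the edges that leave portals.

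**The gadgets of a cluster.** For each ordered pair $(a,b)$ of portals of $C$, including $a=b$, we define $H_{C,a,b}$. It contains a copy of the non-portals of $C$ and of the edges among them. Its entry has terminal value $M$ and plays the role of $a$ as the tail of edges of $C$. Its exit plays the role of $b$ as the head of edges of $C$. An edge is omitted if it leaves a portal other than $a$ or enters a portal other than $b$.

Removing the portals from the bags of $C$, and adding the entry and the exit to each bag, gives a $(k+2)$-layout. Attaching each $H_{C,a,b}$ to $a$ and $b$ gives a system $\mathcal N$.

**Algorithm $\mathsf{Reduce}$.** To *prepare* a gadget $H$, we compress it. If it is still open, we choose a pivot $p_H$ and compute $q_H=F_H(p_H)$. Under the *random rule*, $p_H$ is the threshold of a uniformly random guarded edge. Under the *median rule*, it is a median of the thresholds.

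> **Input:** a standard system $\mathcal S$ with a layout. **Output:** its value.
>
> 1. Form the clusters, and compute the value $\pi_C$ of every $\mathcal S_C$.
> 2. In each cluster $C$, cut every edge $e=(u,v)$ with $c(e)+\pi_C(v)\le0$.
> 3. Build $\mathcal N$ from the resulting system, and prepare all gadgets.
> 4. While some gadget is open:
>    - (a) Use Lemma 5 to compare $\mathsf{val}(b_H)$ with $p_H$ for some open $H$.
>    - (b) If $\mathsf{val}(b_H)\le p_H$, cut the edges of $H$ that are binding at $\mathsf{val}_H^{\,p_H}$. Otherwise, release those that are slack at $\mathsf{val}_H^{\,p_H+1}$.
>    - (c) Prepare $H$ and update the probe graph.
> 5. Assign to each portal its distance to $z$ in the probe graph.
> 6. Solve every $\mathcal S_C$ again, with these numbers as the terminal values of its portals, and return the results.

**Lemma 9.** *Algorithm $\mathsf{Reduce}$ returns the value of $\mathcal S$.*

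*Proof.* The vector $\pi_C$, extended by $t$ outside $C$, is feasible for $\mathcal S$. So it bounds the value from above, and every edge cut in step 2 is binding. By Lemma 3 the value is unchanged.

After step 2, a cycle of $H_{C,a,b}$ is a copy of a cycle of $\mathcal S_C$ with no edge binding at $\pi_C$. It is therefore positive by Lemma 2. A potential is given by $\pi_C$ on the non-portals, $\pi_C(b)$ on the exit, and zero on the entry. Thus $H_{C,a,b}$ is a gadget. Every cycle of $\mathcal N$ initially contains a guarded edge, so $\mathcal N$ is a network.

A run of $\mathcal S$ from a portal splits at its visits to portals into segments, each inside one cluster. A segment of $C$ from $a$ to $b$ can be followed in $H_{C,a,b}$. A final segment that leaves $a$ and meets no further portal can be followed in $H_{C,a,a}$. Conversely, identifying copies and contracting the entry edges turns a run of $\mathcal N$ from a portal into a run of $\mathcal S$; here we use $M\ge t(a)$. By Claim 1 the two systems have the same portal values. In particular, these lie in $[0,M]$.

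By Claims 3 and 4, step 4(b) cuts only binding edges of $\mathcal N$ and releases only slack ones. By Lemmas 3 and 6, $\mathcal N$ remains a network with the same portal values. In the first case of step 4(b) we have $p_H\ge0$, and exactly the edges with $\theta\ge p_H$ are cut. In the second case $p_H<M$, and exactly the edges with $\theta\le p_H$ are released. Since $p_H$ is a threshold, the number of guarded edges drops, and the loop terminates.

At that point all edges are free and all cycles are positive. So the value of a portal is the least sum of a path cost and a terminal value, which is its distance to $z$. Finally, the restriction of the value of $\mathcal S$ to $C$ satisfies the criterion of Lemma 2 for the system solved in step 6. ∎

**Lemma 10.** *Apart from solving each $\mathcal S_C$ twice, $\mathsf{Reduce}$ uses $O(\nu)$ space and*

1. *$O(\nu\log(r+1))$ time under the median rule;*
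2. *$O(\nu)$ expected time under the random rule, provided that priority queues with $O(r)$ keys take constant time per operation.*

*Proof.* There are $O(1)$ gadgets per cluster, so building and first compressing them takes $O(\nu)$ time. Afterwards, a gadget with $g\ge1$ guarded edges has size $O(g)$. Choosing its pivot, evaluating it, performing step 4(b) and compressing it again takes $O(g)$ time under the random rule, by Lemmas 6 and 7. Under the median rule it takes $O(g\log(r+1))$ time, by Lemma 8 and binary heaps.

A median pivot at least halves $g$. With probability at least $1/2$, a random pivot has at least $g/4$ thresholds on each side, counting ties on both sides. In that case either outcome of step 4(a) removes at least $g/4$ guarded edges. So under both rules, the expected number of guarded edges after the gadget has been selected $j$ times is at most $(7/8)^jg_0$, where $g_0=O(r)$ is their initial number. Summing over $j$ gives the stated bounds for the work inside the gadgets. The expected number of times a gadget is selected is at most

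$$
\sum_{j\ge0}\min\big(1,(7/8)^jg_0\big)=O(\log(r+1)).
$$

Under the median rule these bounds hold in the worst case.

The portal sets of the clusters form a tree-decomposition of the skeleton of constant width. Include in $D$ the nodes and edges for both the open and the closed state of every gadget, giving unused edges the cost $\infty$. This graph has $O(\nu/r+1)$ nodes and constant treewidth. By Lemma 4, step 4(a) and the update in step 4(c) take $O(\log\nu)$ time. For step 5, add a special source with an edge to each portal, and enable these edges one at a time. The total time spent on $D$ is

$$
O\big((\nu/r+1)\cdot\log(r+1)\cdot\log\nu\big)=O(\nu).
$$

Each cost kept by compression is that of a cheapest, hence simple, path through eliminated nodes. All numbers therefore have absolute value $(nW)^{O(1)}$ and occupy $O(1)$ words. ∎

Apply $\mathsf{Reduce}$ once, with the median rule, to the system of Claim 2, and solve the clusters by Remark 1. Here $r=O(\log^2n)$, so the clusters take $O(n\log\log n)$ time in total. We obtain the following theorem.

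**Theorem 2.** *The minimum initial credit problem on a weighted graph with $n$ nodes and constant treewidth can be solved deterministically in $O(n\log\log n)$ time and $O(n)$ space, using only additions, subtractions and comparisons on the weights.*

## 6 The Minimum Initial Credit Problem in Linear Time

In this section we solve very small standard systems in linear expected time, and use this to end the recursion. We assume that $n$ exceeds a sufficiently large constant. Throughout, $s$ is an integer with $1\le s\le\frac1{50}\log\log n$, and tables are built separately for each such $s$.

### 6.1 Comparing all subset sums

**Lemma 11.** *After $o(n)$ preprocessing, the following takes $O(s)$ time. Given integers $a_1,\dots,a_s\in[0,M]$, output a string of $3^s$ bits that, with probability at least $1-1/\log n$, states correctly for all $\lambda\in\{-1,0,1\}^s$ whether $\lambda\cdot a\ge0$.*

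*Proof.* Let $N=3^s$. Let $Q$ be the least multiple of three with $Q\ge(\log n)^{1/10}$, and let $d=\lceil(w+2)/Q\rceil$. Then $N^3\le Q$ and $Q^2\le d$. Write $a_i$ in base $2^d$ with digits $a_{i1},\dots,a_{iQ}$, the most significant first.

For a fixed $\lambda$, define

$$
S_0=0,\qquad S_j=2^dS_{j-1}+\sum_i\lambda_ia_{ij}.
$$

Let $j_\lambda$ be the first $j$ with $|S_j|>s$, or $Q$ if there is none, and put $\sigma_\lambda=S_{j_\lambda-1}\in[-s,s]$. We have $S_Q=\lambda\cdot a$ and $|\lambda\cdot a-2^{(Q-j)d}S_j|<s2^{(Q-j)d}$. Hence $\lambda\cdot a$ has the same sign as

$$
S_{j_\lambda}=2^d\sigma_\lambda+\sum_i\lambda_ia_{ij_\lambda}.\tag{4}
$$

We find all pairs $(j_\lambda,\sigma_\lambda)$ by hashing, and then evaluate all sums (4) together.

*Packing.* We view integers as sequences of *fields* of $3d$ bits, so that $O(Q)$ fields occupy $O(w)$ bits. Separate the digits of $a_i$ by their index modulo three, using three masks, and shift the three results next to each other. In constant time this gives an integer $A_i$ with $Q$ fields, in which $a_{ij}$ occupies field $\kappa(j)$, for a fixed bijection $\kappa$ onto $\{0,\dots,Q-1\}$.

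We can also *gather* in constant time the bits in a fixed range of $h\le Q$ positions from each of $2Q$ fields. Shift these bits to the bottom of their fields, mask out the rest, and multiply by $\sum_{l=0}^{2Q-1}2^{3d(2Q-1-l)+hl}$. Term $l$ sends field $j$ to field $2Q-1+j-l$, at offset $hl$. Since $2Qh\le3d$, nothing overlaps, and field $2Q-1$ holds the required concatenation.

*Finding the pairs.* Draw $\rho$ uniformly from $\{0,\dots,2^{2d}-1\}$ and put $\xi=\rho/2^{2d}$. The *signature* of an integer $x\ge0$ is the fractional part of $\xi x$, truncated to $Q$ binary places. It consists of bits $2d-Q,\dots,2d-1$ of $\rho x$. As $\rho a_{ij}<2^{3d}$, one gathering from $\rho A_i$ gives the signatures of all digits of $a_i$. In $O(s)$ time we obtain the string $\Sigma$ of all these signatures and those of $1$ and $2^d$. It has $(sQ+2)Q\le Q^3$ bits.

For each $\lambda$, each $j$ and all integers $\sigma,\sigma'\in[-s,s]$, the string $\Sigma$ provides a test of whether

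$$
\Delta=2^d\sigma+\sum_i\lambda_ia_{ij}-\sigma'
$$

is zero. Form the same linear combination of signatures, and accept if it is within $3s2^{-Q}$ of an integer. Modulo one, the combination is within $3s2^{-Q}$ of $\xi\Delta$, so the test accepts when $\Delta=0$.

Suppose that $\Delta\ne0$, and let $2^v$ be the largest power of two dividing it. Then $2^v\le3s2^d$, and $\xi\Delta$ modulo one is uniform on the multiples of $2^{v-2d}$. Acceptance requires it to be within $6s2^{-Q}$ of an integer. This has probability at most $12s2^{-Q}+2^{v-2d}\le15s2^{-Q}$. There are $NQ(2s+1)^2$ tests, so all are correct except with probability $Q^{O(1)}2^{-Q}\le1/\log n$.

When all tests are correct, they determine $S_1,S_2,\dots$ for as long as these stay in $[-s,s]$. Thus they determine every pair $(j_\lambda,\sigma_\lambda)$. We tabulate these pairs for every possible $\Sigma$, making arbitrary choices in the permitted ranges when the tests are ambiguous.

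*Evaluating the sums.* Let $J=\{\kappa(j_\lambda)\}_\lambda$. Choose shifts $0\le\tau_\lambda<N^3$ such that the sets $J+\tau_\lambda$ are pairwise disjoint. A greedy choice works, because each earlier shift excludes at most $N^2$ candidates. Let $A_i'$ be $A_i$ with the fields outside $J$ cleared. Compute

$$
Y=\sum_{i=1}^sA_i'\cdot\Big(\sum_\lambda\lambda_i2^{3d\tau_\lambda}\Big)
+\Big(\sum_\lambda2^d\sigma_\lambda\,2^{3d(\kappa(j_\lambda)+\tau_\lambda)}+\sum_{l=0}^{2Q-1}2^{3d-1}2^{3dl}\Big).
$$

The mask for $J$ and the numbers in parentheses depend only on $\Sigma$ and are tabulated. So $Y$ takes $O(s)$ time.

Each of the $2Q$ fields receives $2^{3d-1}$ plus a number of absolute value at most $2s2^d$. Hence nothing carries between fields. Field $\kappa(j_\lambda)+\tau_\lambda$ holds $2^{3d-1}$ plus the sum (4), and its top bit tells whether that sum is non-negative. Gather the top bits of all fields. A second table, indexed by $\Sigma$ and these $2Q$ bits, returns the output string.

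Both tables have $2^{O(Q^3)}=n^{o(1)}$ entries, and each entry takes $Q^{O(1)}$ word operations to compute. ∎

### 6.2 The algorithm

**Lemma 12.** *After $o(n)$ preprocessing, the value of a standard system with $s$ nodes and edges in total can be computed in $O(s)$ expected time. The result is always correct.*

*Proof.* A *policy* chooses for each node $u$ one of the equations $x(u)=t(u)$, $x(u)=0$, or $x(u)=c(e)+x(v)$ for an edge $e=(u,v)$, such that the chosen edges form no cycle. A policy determines a vector $x$ in $O(s)$ time. By Lemma 2, some policy determines $\mathsf{val}$.

The criterion of Lemma 2 compares only numbers of the forms $0$, $t(u)$, $x(u)$ and $c(e)+x(v)$, where $e=(u,v)$. Each is a sum of distinct inputs. For the last form, note that the policy path from $v$ cannot contain $e$, since it would then return to $v$. Each comparison is therefore the sign of a combination of the absolute values of the $s$ inputs, with coefficients in $\{-1,0,1\}$.

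It follows that a correct policy can be found from three pieces of information: the underlying graph, the signs of its costs, and the string of Lemma 11. We tabulate a policy for every such triple by trying all $2^{O(s\log(s+1))}$ policies, storing an arbitrary one if none passes. There are $2^{O(3^s)}=n^{o(1)}$ triples.

Given a system, encode its graph and signs, apply Lemma 11, look up a policy, and compute its vector. Check the criterion of Lemma 2 on the actual numbers. All of this takes $O(s)$ time. The check fails with probability at most $1/\log n$. In that case we try all policies directly, in $2^{O(s\log(s+1))}$ time. The proof of Lemma 11 in fact bounds the failure probability by $Q^{O(1)}2^{-Q}$ with $Q\ge27^s$, so this adds $O(1)$ expected time. ∎

**Theorem 3.** *The minimum initial credit problem on a weighted graph with $n$ nodes and constant treewidth can be solved on the word RAM by a Las Vegas algorithm in $O(n)$ expected time and $O(n)$ space.*

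*Proof.* Construct a layout and the tables of Lemma 12. Apply $\mathsf{Reduce}$ with the random rule to the system of Claim 2, recursively to depth three. Subsystems with a single bag are solved directly. The subsystems produced at the three depths have sizes

$$
O(\log^2n),\qquad O((\log\log n)^2),\qquad O((\log\log\log n)^2).
$$

The last of these is below $\frac1{50}\log\log n$ for large $n$, so Lemma 12 applies. Each cluster is solved twice, so the total size at most doubles from one depth to the next and remains $O(n)$.

Every priority queue holds $O(\log^2n)$ keys of $O(w)$ bits. We make the keys non-negative by a common offset, and distinct by appending node indices. By Theorem 1(3), each queue operation takes constant time.

By Lemmas 10 and 12, the total expected time and the space are $O(n)$. By Claim 2 and Lemmas 9 and 12, the output is correct for all random choices. ∎

The bound is optimal, since the output consists of $n$ numbers.
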